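# Single target-spin asymmetries in semi-inclusive electroproduction on longitudinally polarized protons to all orders in $\alpha_s$ and $M/Q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the transversity-induced $\sin\phi_h$ and $\sin2\phi_h$ asymmetries of a longitudinally polarized proton through the structure functions of a transversely polarized one. The two relations follow from factorization and Lorentz invariance and need no model of distribution or fragmentation functions. They hold to all orders in $\alpha_s$, with exact dependence on the masses and on the hadron transverse momentum. They also cover all chiral-odd target operators of even twist and all chiral-even ones of odd twist, and hence the Sivers effect. The twist-two part of $h_{1L}^\perp$ is obtained in closed form at any loop order.

---

Single target-spin asymmetries in semi-inclusive deep inelastic scattering (SIDIS) off longitudinally polarized protons have been observed by HERMES and CLAS [1]. The azimuthal modulations for a transversely polarized target have also been measured in detail [2]. Kotzinian, Oganessyan, Avakian and De Sanctis [3] described the first longitudinal data with twist-two distribution and fragmentation functions (DF's and FF's). They worked at tree level and to order $1/Q$, modelled the transversity $h_1$ and the Collins function $H_1^\perp$, and used the Wandzura–Wilczek-type relation [4]

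$$h_{1L}^{\perp(1)}(x)=-x^2\int_x^1\frac{dx'}{x'^2}\,h_1(x').\tag{1}$$

This treatment has since been extended in several directions. The complete tree-level cross section at order $1/Q$ is given in [5], and its Wandzura–Wilczek-type approximation in [6]. Kinematic power corrections were summed in [7] for massless hadrons at small transverse momentum. Equation (1) was generalized to one loop in [8], and its target-mass corrections were studied at tree level in [9]. For gluon distributions, mass corrections have recently been included at one loop [10].

In this note we evaluate both asymmetries without expanding in $\alpha_s$ or $1/Q$, by applying Lorentz invariance directly to the cross section. Lorentz invariance is a familiar source of relations between parton distributions [4,11]. The inclusive prototype of our result is the relation between $g_1$ and $g_2$, which is known to survive target-mass corrections [12].

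We denote the lepton momenta by $l,l'$, the target momentum and spin by $P,S$, and the hadron momentum by $P_h$. The variables $q=l-l'$, $Q^2$, $x$, $y$, $z$, $\gamma=2Mx/Q$, the photon polarization parameter $\varepsilon$ and the angles $\phi_h,\phi_S$ are those of [5]. In the Breit frame

$$q=(0,0,0,Q),\qquad u\equiv P/M=(\cosh\eta,0,0,-\sinh\eta),\qquad \sinh\eta=1/\gamma .\tag{2}$$

The hadron momentum $P_h=(E,\mathbf P_{hT},P_h^3)$ lies in the current hemisphere, and $z=(P_h^3+E\sqrt{1+\gamma^2})/Q$.

Let $\mathcal W$ be the target-spin-dependent part of the invariant $L_{\mu\nu}W^{\mu\nu}$ for an unpolarized beam. Up to a factor that depends only on $Q^2$,

$$\begin{aligned}(1-\varepsilon)\mathcal W={}&S_\parallel\Big[\sqrt{2\varepsilon(1+\varepsilon)}\,\sin\phi_h\,W_{UL}^{\sin\phi_h}+\varepsilon\sin2\phi_h\,W_{UL}^{\sin2\phi_h}\Big]\\
&+|S_\perp|\Big[\sin(\phi_h-\phi_S)(W_T+\varepsilon W_L)+\varepsilon\sin(\phi_h+\phi_S)W_C+\varepsilon\sin(3\phi_h-\phi_S)W_3\\
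&\qquad\quad+\sqrt{2\varepsilon(1+\varepsilon)}\,\big(\sin\phi_S\,W_S+\sin(2\phi_h-\phi_S)W_2\big)\Big].\end{aligned}\tag{3}$$

Here $W_C$ is the Collins term and $W_{T,L}$ are the Sivers terms. Each $W$ equals the corresponding standard structure function $F$ times the kinematic factor [5,7]

$$\frac WF=\frac1x\Big(1+\frac{\gamma^2}{2x}\Big)\sqrt{z^2-\gamma^2(M_h^2+P_{hT}^2)/Q^2}.$$

Our only dynamical assumption is factorization in operator form,

$$\mathcal W=\sum_O c_O(l,l',P_h)\cdot\langle P,S|O|P,S\rangle .\tag{4}$$

The $O$ are gauge-invariant local operators, or the light-ray operators that generate them, in which case the sum includes integrals. The coefficients $c_O$ are Lorentz covariant and independent of the target. They contain all radiative corrections and FF's of any twist. Beyond leading power, Eq. (4) is the usual working hypothesis of twist and target-mass expansions, and we do not prove it. Our statements hold term by term in this expansion.

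We divide the target operators into two classes:

- **Class A** contains the chiral-odd operators of even twist and the chiral-even operators of odd twist. It includes transversity, and hence everything retained in [3], as well as the twist-three operators responsible for the Sivers effect.
- **Class B** contains the rest. It begins with the helicity operators and the chiral-odd quark–gluon operators of twist three.

Our main result is that *the class A contribution obeys exactly*

$$-\frac{2M}{Q}\,x^2\frac{\partial}{\partial x}\Big[\big(1+\gamma^{-2}\big)\,W_{UL}^{\sin n\phi_h}\Big]=R_n,\qquad n=1,2,\tag{5}$$

*at fixed $Q^2$, $P_h^3$ and $P_{hT}$, where*

$$R_1=E\Big[\frac{\partial W_S}{\partial P_{hT}}+\Big(\frac{\partial}{\partial P_{hT}}+\frac2{P_{hT}}\Big)W_2\Big]+2W_C+W_T+W_L,\tag{6}$$

$$R_2=E\Big[\Big(\frac{\partial}{\partial P_{hT}}-\frac1{P_{hT}}\Big)W_C+\Big(\frac{\partial}{\partial P_{hT}}+\frac3{P_{hT}}\Big)W_3\Big]+2W_2 .\tag{7}$$

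The derivatives in (6) and (7) are taken at fixed $x$, $Q^2$ and $P_h^3$. Integration up to any point $x_0$, with $\gamma_0=2Mx_0/Q$, gives

$$W_{UL}^{\sin n\phi_h}(x)=\frac{\gamma x}{1+\gamma^2}\int_x^{x_0}\frac{dx'}{x'^2}\,R_n(x')+\frac{1+\gamma_0^{-2}}{1+\gamma^{-2}}\,W_{UL}^{\sin n\phi_h}(x_0).\tag{8}$$

The last term vanishes if $x_0$ lies beyond the support. As in inclusive scattering, terms of fixed twist can extend past the physical threshold at finite $M/Q$. Choosing $x_0$ inside the measured range avoids this difficulty.

To derive (5) we first determine the matrix elements in (4). Decompose each operator of dimension $d$ into irreducible Lorentz representations $(j,j')$, of twist $\tau=d-j-j'$. In the target rest frame, the spin-dependent matrix element is a rotation-covariant linear map of the vector $\mathbf S$ into $(j,j')$. This representation contains spin one exactly once if $|j-j'|\le1\le j+j'$, and otherwise not at all. The matrix element is therefore unique up to a constant, and only two cases occur:

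$$(j+1,j)\ \text{or}\ (j,j+1):\qquad\langle O\rangle\propto\big[(S\cdot e)(u\cdot n)-(S\cdot n)(u\cdot e)\big](u\cdot n)^{2j},\tag{9}$$

$$(j,j):\qquad\langle O\rangle\propto(S\cdot n)(u\cdot n)^{2j-1}.\tag{10}$$

We have contracted the indices with a null vector $n$ and a complex null vector $e$ satisfying $e\cdot n=0$. Such contractions span the representations.

These two cases are the classes A and B. To see this, take massless quarks and an operator with $N_q$ undotted and $\bar N_q$ dotted quark fields, $N_G$ field strengths and $N_D$ derivatives. Then $d=\frac32(N_q+\bar N_q)+2N_G+N_D$ and $2j'\equiv\bar N_q+N_D \pmod 2$, so that

$$\tau+(j-j')=d-2j'\equiv\tfrac12(\bar N_q-N_q)\pmod 2 .$$

The right-hand side is odd precisely when the operator changes sign under $\psi\to i\gamma_5\psi$, that is, when it is chiral-odd. Hence $|j-j'|=1$ in class A and $j=j'$ in class B. Renormalization cannot mix the classes, because it preserves the Lorentz representation.

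Since $S\cdot u=0$, the spin is a tangent vector to the hyperboloid $u^2=1$. At fixed $l,l',P_h$, a quantity linear in $S$ is thus a vector field on this hyperboloid. Expression (10) is proportional to the gradient of $(u\cdot n)^{2j}$. In (9), the field $X^\mu=e^\mu(u\cdot n)-n^\mu(u\cdot e)$ generates a Lorentz transformation, so it has no divergence. It also satisfies $X\cdot n=0$, so $X^\mu f(u\cdot n)$ has no divergence for any function $f$. The coefficients in (4) do not depend on $u$. Consequently

$$\operatorname{div}\mathcal W^A=0,\qquad \mathcal W^B=S\cdot\frac{\partial\Psi}{\partial u},\tag{11}$$

where $\Psi(u;l,l',P_h)$ is a pseudoscalar.

It remains to write the divergence in terms of structure functions. Put $c=\cosh\eta$ and $\sigma=\sinh\eta$. A general velocity is $u=c\,t-\sigma q/Q$, where $t^2=1$ and $t\cdot q=0$. The metric of the hyperboloid is $d\eta^2+c^2ds_t^2$, where $ds_t^2$ is the metric of the two-dimensional hyperboloid on which $t$ lies. The $\eta$ direction is that of $S_\parallel=1$, and we write $\mathcal W=S_\parallel\mathcal W_\parallel+S_\perp^i\mathcal W_i$.

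A transverse boost of the Breit frame leaves $q$ fixed. It moves $t$ along a geodesic and parallel-transports $S_\perp$. By Lorentz invariance, boosting the target is equivalent to applying the inverse boost to $P_h$ and to the unit vector $(l+l')/Q=(v_0,\mathbf v,0)$. Equations (11) therefore become

$$\frac1c\,\partial_\eta\big(c^2\mathcal W^A_\parallel\big)=K_i\mathcal W^A_i,\qquad \mathcal W^B_\parallel=\partial_\eta\Psi,\qquad \mathcal W^B_i=-\frac1cK_i\Psi,\tag{12}$$

with $K_i=E\,\partial/\partial P_{hT}^i+v_0\,\partial/\partial v^i$.

We represent $\mathbf P_{hT}$, $\mathbf v$ and $\mathbf S_\perp$ by complex numbers $p$, $v$ and $s$. Then

$$\phi_h=\arg(p\bar v),\qquad\phi_S=\arg(s\bar v),\qquad v_0^2=1+|v|^2,\qquad\varepsilon=\frac{|v|^2}{2+|v|^2}.$$

Define the reduced functions

$$a_n=\frac{W_{UL}^{\sin n\phi_h}}{|p|^n},\qquad w_{T,L,C}=\frac{W_{T,L,C}}{|p|},\qquad w_S=W_S,\qquad w_2=\frac{W_2}{|p|^2},\qquad w_3=\frac{W_3}{|p|^3}.$$

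Equation (3) then reads

$$\mathcal W_\parallel=\operatorname{Im}\big[v_0\bar vp\,a_1+\tfrac12\bar v^2p^2a_2\big],\qquad S_\perp^i\mathcal W_i=\operatorname{Im}(\bar s\,U),\tag{13}$$

$$U=p\big[w_T+\tfrac12|v|^2(w_T+w_L)\big]-\tfrac12v^2\bar p\,w_C+\tfrac12\bar v^2p^3w_3-v_0v\,w_S+v_0\bar vp^2w_2 .$$

In this notation $K_i\mathcal W_i=2\operatorname{Im}(E\partial_p+v_0\partial_v)U$. Let a prime denote the derivative with respect to $r=|p|^2$. Using $v_0\partial_vv_0=\bar v/2$, we find

$$\operatorname{Im}\partial_pU=\operatorname{Im}\big[v_0\bar vp\,(w_S'+2w_2+rw_2')+\tfrac12\bar v^2p^2(w_C'+3w_3+rw_3')\big],$$

$$\operatorname{Im}v_0\partial_vU=\operatorname{Im}\big[v_0\bar vp\,\big(w_C+\tfrac12w_T+\tfrac12w_L\big)+\tfrac12\bar v^2p^2w_2\big].$$

Comparing the two harmonics in the first of Eqs. (12) gives

$$\begin{aligned}\partial_\sigma(c^2a_1)&=2E\,(w_S'+2w_2+rw_2')+2w_C+w_T+w_L,\\ \partial_\sigma(c^2a_2)&=2E\,(w_C'+3w_3+rw_3')+2w_2 .\end{aligned}\tag{14}$$

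Since $\sigma=Q/2Mx$ and $c^2=1+\gamma^{-2}$, these are Eqs. (5)–(7), which completes the derivation.

The algebra can be checked at finite masses on the divergence-free field $\epsilon(S,u,l+l',P_h)\,(l+l')\cdot P_h$. With $Y=\sigma E+cP_h^3$, and up to a common factor, it has

$$(a_1,a_2)=(E,-1),\qquad(w_T,w_L,w_C,w_3,w_S,w_2)=\big(\sigma E,\ \sigma E+Y,\ -Y,\ 0,\ EY+\tfrac12\sigma r,\ -\tfrac12\sigma\big).$$

These functions satisfy (14).

In class B the dependence is reversed: the two longitudinal functions fix the six transverse ones. The potential $\Psi$ has the form of $\mathcal W_\parallel$ in (13), with coefficients $\psi_n$ such that $\partial_\eta\psi_n=a_n^B$. The last of Eqs. (12) is $-cU=2i(E\partial_{\bar p}+v_0\partial_{\bar v})\Psi$, or

$$-c\,(w_T,w_L,w_C,w_3,w_S,w_2)^B=\big(\psi_1,\ 2\psi_1,\ \psi_1+E(2\psi_2+r\psi_2'),\ E\psi_2',\ E(r\psi_1)',\ \psi_2+E\psi_1'\big).\tag{15}$$

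We now turn to weighted cross sections of the kind used in [3]. Let $\langle f\rangle=\int d^2P_{hT}\,f/E$ at fixed $P_h^3$. The range of $P_{hT}$ is kinematically bounded, so partial integration of (6) and (7) leaves no boundary terms:

$$\langle P_{hT}R_1\rangle=\big\langle P_{hT}(2W_C+W_T+W_L)-2E\,W_S\big\rangle,\tag{16}$$

$$\langle P_{hT}^2R_2\rangle=\big\langle 2P_{hT}^2W_2-4E\,P_{hT}W_C\big\rangle .\tag{17}$$

Inserted in (8), these give the class A part of both weighted longitudinal cross sections exactly. No derivative of the data is needed, and $W_3$ drops out.

Measured transverse functions also contain class B. Substituting (15) in (16) and (17) and integrating by parts gives

$$\langle P_{hT}R_1^B\rangle=-\frac6c\langle r\psi_1\rangle,\qquad\langle P_{hT}^2R_2^B\rangle=-\frac4c\langle r^2\psi_2-2Er\psi_1\rangle .$$

Since $1/c\simeq\gamma$, these terms enter (8) with a factor $\gamma^2$. If (8) is evaluated with data, the mismatch in the weighted cross sections thus measures their class B part, up to $O(\gamma^2)$ terms that vanish together with class B.

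For a target polarized along the beam, the $\sin\phi_h$ and $\sin2\phi_h$ coefficients in (3) are [13]

$$\cos\theta\,\sqrt{2\varepsilon(1+\varepsilon)}\,W_{UL}^{\sin\phi_h}-\sin\theta\,(W_T+\varepsilon W_L+\varepsilon W_C),$$

$$\cos\theta\,\varepsilon\,W_{UL}^{\sin2\phi_h}-\sin\theta\,\sqrt{2\varepsilon(1+\varepsilon)}\,W_2,$$

where $\theta$ is the angle between the beam and the photon. In class A both are now fixed by transverse-target quantities.

To compare with [3], take $Q$ large, so that $E\to zQ/2$ and $W\to zF/x$. With the flavour sums suppressed, the tree-level expressions of [5] give $F_L=0$ and

$$\int\! d^2P_{hT}\,\big\{P_{hT}F_C,\ P_{hT}F_T,\ F_S\big\}=2x\Big\{zM_hh_1H_1^{\perp(1)},\ -zMf_{1T}^{\perp(1)}D_1,\ -\frac{M_h}{zQ}h_1\tilde H\Big\},$$

$$\int\! d^2P_{hT}\,P_{hT}^2F_{UL}^{\sin2\phi_h}=8xz^2MM_h\,h_{1L}^{\perp(1)}H_1^{\perp(1)} .$$

Equations (8) and (17) then reduce to (1). Equations (8) and (16) give

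$$\int\! d^2P_{hT}\,P_{hT}F_{UL}^{\sin\phi_h}=-\frac{4xM}{Q}\Big[M_h\,h_{1L}^{\perp(1)}\big(2zH_1^{\perp(1)}+\tilde H\big)+zMD_1\,x^2\!\int_x^1\frac{dx'}{x'^2}f_{1T}^{\perp(1)}(x')\Big].\tag{18}$$

The $H_1^{\perp(1)}$ term is the contribution $\Sigma_{2L}$ of [3]. The $\tilde H$ term agrees with the direct calculation of $F_{UL}^{\sin\phi_h}$ in [5]. The Sivers term has the kernel found in the tree-level matching of quark–gluon distributions in [14]. The last two terms are absent from the approximations of [3,6].

If they are dropped, the ratio of the weighted $\sin2\phi_h$ and $\sin\phi_h$ structure functions is $-zQ$. This accounts for the insensitivity of the ratio to the models in [3]. Equation (16) shows that the class A corrections to it at this order are given by the measurable $\sin\phi_S$ and Sivers modulations.

We next find the all-order form of Eq. (1) itself. At fixed renormalization and rapidity scales, the spin-dependent chiral-odd correlator in impact-parameter space is

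$$\Phi^i(x,\mathbf b)=S_T^i\,\tilde h_1+iS_LMb^i\,\tilde h_{1L}^\perp-\tfrac12M^2\big(b^ib^j-\tfrac12b^2\delta^{ij}\big)S_T^j\,\tilde h_{1T}^\perp .$$

At tree level, $\tilde h_{1L}^\perp(x,0)=h_{1L}^{\perp(1)}(x)$.

We hold the operator fixed, and with it $xP^+$ and $\mathbf b$, and vary the target momentum. A light-front transverse boost preserves the direction of the Wilson lines and multiplies $\Phi^i$ by $e^{ix\mathbf P_T\cdot\mathbf b}$. The metric of the hyperboloid is $(d\ln P^+)^2+(P^+/M)^2[d(\mathbf P_T/P^+)]^2$. Writing $\Phi^i=S_L\Phi_L^i+S_T^j\Phi^i_j$, the divergence is therefore $-x^3\partial_x(\Phi^i_L/x^2)+ixMb^j\Phi^i_j$. It follows that all chiral-odd operators of even twist obey

$$x^2\frac{\partial}{\partial x}\frac{\tilde h_{1L}^\perp(x,b)}{x^2}=\tilde h_1(x,b)-\frac{M^2b^2}{4}\,\tilde h_{1T}^\perp(x,b).\tag{19}$$

This includes the intrinsic transverse momentum generated at twist four and higher even twists.

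The twist-two part can be solved completely. We borrow from the covariant parton model [15] an ensemble of free massless quarks, with weight $\varphi\,d^3k/k^0$ and unnormalized transverse spin $\zeta^\mu$:

$$\varphi(\kappa)=-\frac1{\pi M^2}\frac{d}{d\kappa}\frac{h_1(\kappa)}{\kappa^2},\qquad\kappa=\frac{2k\cdot P}{M^2},\qquad\zeta^\mu=\frac2{M^2}\big[(k\cdot P)S^\mu-(k\cdot S)P^\mu\big].$$

Antiquarks are treated in the same way. With $\xi=k^+/P^+$ one has $\kappa=\xi+k_T^2/\xi M^2$, and the light-front transverse spin is

$$\zeta_T^i\equiv\zeta^i-\frac{\zeta^+}{k^+}k^i=\xi S_T^i-\frac{2S_Lk^i}{M}-\frac{2k^ik^j-k_T^2\delta^{ij}}{\xi M^2}S_T^j .\tag{20}$$

Hence $\int d^2k_T\,\varphi\,\zeta_T^i=h_1(\xi)S_T^i$.

Here the ensemble involves no model assumption. Its averages of the twist-two chiral-odd operators are covariant and linear in $S$, so they have the unique form (9). Their constants are the moments of $h_1$. The ensemble thus reproduces every component of every such operator in the proton.

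In particular, the transversity contribution to SIDIS with all target-mass corrections is $\int(d^3k/k^0)\,\varphi\,\hat{\mathcal W}(k,\zeta)$, where $\hat{\mathcal W}$ is the usual leading-twist coefficient, including fragmentation. This is a superposition of the fields $X^\mu f(u\cdot n)$ with $n=k$. For this contribution, Eq. (5) therefore needs no assumption about target operators of higher twist.

For a quark with $k_T=0$, the twist-two part of $\Phi^i$ is $C(x/\xi,b)\,\zeta_T^i$, where $C$ is the matching coefficient of transversity. There is no $b^ib^j$ term at any order in $\alpha_s$ [16]. A transverse boost supplies a phase, as used at one loop in [10], and so

$$\Phi^i=\int_x^1\frac{d\xi}{\xi}\,C(x/\xi,b)\int d^2k_T\;e^{i(x/\xi)\mathbf k_T\cdot\mathbf b}\,\varphi(\kappa)\,\zeta_T^i .$$

Put $\kappa=\xi\rho$, so that $k_T^2=M^2\xi^2(\rho-1)$. The angular integral gives Bessel functions of $\omega=xMb\sqrt{\rho-1}$, which does not depend on $\xi$. The $\xi$ integral then produces

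$$H(x,b)=\int_x^1\frac{d\xi}{\xi}\,C(x/\xi,b)\,h_1(\xi),$$

summed over the quark and antiquark channels. We obtain

$$\Phi^i=-\int_1^{1/x}\!d\rho\;\partial_\rho\Big[\frac{H(x\rho,b)}{\rho^2}\Big]\Big\{J_0S_T^i-2iS_L\sqrt{\rho-1}\,J_1\hat b^i+(\rho-1)J_2\big(2\hat b^i\hat b^j-\delta^{ij}\big)S_T^j\Big\}.$$

Partial integration, with $x'=x\rho$ and $\omega=Mb\sqrt{x(x'-x)}$, gives

$$\tilde h_{1L}^\perp(x,b)=-x^2\int_x^1\frac{dx'}{x'^2}\,J_0(\omega)\,H(x',b),\tag{21}$$

$$\tilde h_1(x,b)=H(x,b)-\frac{x^3M^2b^2}{2}\int_x^1\frac{dx'}{x'^2}\,\frac{J_1(\omega)}{\omega}\,H(x',b),\tag{22}$$

$$\tilde h_{1T}^\perp(x,b)=-2x^2\int_x^1\frac{dx'}{x'^2}\,(x'-x)\,\frac{J_1(\omega)}{\omega}\,H(x',b).\tag{23}$$

Differentiating (21) confirms (19). The coefficient $C$ is known through three loops [17]. Equation (21) therefore raises the twist-two matching of $h_{1L}^\perp$ from one loop [8] to three, with all mass corrections included.

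At tree level, the term of order $(M^2b^2)^m$ in (21) has the Mellin kernel $\lambda\,[(1-\lambda)/\lambda]^m$, where $\lambda=x/x'$. The series in Eq. (54) of [10], reported there to coincide with the quark series of [9], has $(\lambda+m)/(m+1)$ in place of the first factor $\lambda$. The two agree only for $m=0$, so we give an independent check.

For an operator with $N$ derivatives, (9) is the symmetrized spinor product of $(S\wedge u)_{\alpha\beta}$ and $N$ factors $u_{\alpha\dot\alpha}$. The $S_L$ component with $2m+1$ transverse derivatives has $m+1$ of its $N+2$ undotted indices flipped, together with $m$ dotted ones. Since $u_{\alpha\dot\alpha}$ is diagonal, $m$ of the undotted flips must accompany the dotted flips. The remaining one occupies either slot of $S\wedge u$. The resulting weight is

$$2\binom{N+2}{m+1}^{-1}=2(m+1)\int_0^1d\lambda\;\lambda^N\,\lambda\Big(\frac{1-\lambda}{\lambda}\Big)^m,$$

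in agreement with (21).

In conclusion, the contribution to the $\sin\phi_h$ and $\sin2\phi_h$ asymmetries estimated in [3] belongs to a divergence-free part of the cross section. Given factorization, this part is determined by transverse-target structure functions through Eqs. (5)–(8), to all orders in $\alpha_s$, $M/Q$, $M_h/Q$ and $P_{hT}/Q$, and for FF's of any twist.

We have made no numerical comparison with data, and we have not shown that class B is small. It contains the chiral-odd quark–gluon correlations, the term $g_1\tilde G^\perp$ [5] and the $O(\alpha_s^2)$ helicity asymmetry [18]. Equations (8), (16) and (17) allow its size to be measured without a model, using longitudinal and transverse data at a common $Q^2$. For $\sin\phi_h$, an exact test also requires the separation of $W_T$ and $W_L$.
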